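\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\half}{\mathrm{half}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Regret Bounds for\\ Stackelberg Games with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Stackelberg game with side information, a leader sees a context and then commits to a strategy against a follower of one of $K$ types. Harris, Wu and Balcan proved that linear regret is unavoidable when an adversary picks both the contexts and the types, and that $\tilde O(\sqrt T)$ regret is attainable when either sequence is stochastic. We give a short, self-contained proof. One rule handles both stochastic cases: keep each past follower with probability $1/2$, and play optimally against those kept. Its regret is $O(\sqrt{KT})$. The analysis needs only a symmetry among coin flips and the Cauchy--Schwarz inequality. We also recover their bandit bounds, and show that an additional bound they state, independent of $K$, cannot hold uniformly over games.
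\end{abstract}

\section{Introduction}

A \emph{Stackelberg game} has a leader, who commits to a mixed strategy, and a follower, who best-responds to it. In applications such as patrol scheduling, both players' payoffs also depend on public conditions that change from day to day. Harris, Wu and Balcan~\cite{HWB} model these conditions as a \emph{context}, and ask whether a leader who meets $T$ followers of $K$ possible types can compete with the best map from contexts to strategies. Their main result has three parts. The answer is no if contexts and types are both adversarial, yes if the types are i.i.d., and yes if the contexts are i.i.d.

Their positive results take several steps. The leader's strategies are divided into best-response polytopes and replaced by approximate extreme points. For stochastic types, a greedy algorithm is analyzed by concentration and union bounds. For stochastic contexts, a second algorithm runs Hedge over up to $T^K$ policies, and a discretization error is bounded. We show that all of these steps can be dropped.

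\xhdr{Overview of our results.}
The three parts are Theorems~\ref{thm:lower}, \ref{thm:types} and~\ref{thm:contexts}. Both upper bounds hold for the same algorithm, which plays optimally against a random half of the past followers. It has no learning rate and is not told which sequence is stochastic. If the types are i.i.d., a random half is still a good sample. If the types are adversarial, the $m$ followers of a given type seen so far are interchangeable, so keeping the latest one changes the leader's expected payoff by at most $1/\sqrt m$. These terms sum to at most $2\sqrt{KT}$ at every fixed context, and it remains only to average over the context. Section~\ref{sec:bandit} treats bandit feedback, and Table~\ref{tab} compares the bounds.

There is one claim of~\cite{HWB} that we do not reprove. For stochastic types they also state the bound $O(A_f\sqrt{T\log T})$, where $A_f$ is the number of follower actions. For a fixed game and large $T$, this follows from Theorem~\ref{thm:types}. With a constant independent of the game, it is false for every algorithm (Proposition~\ref{prop:false}).

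\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Feedback & Stochastic sequence & Harris et al.~\cite{HWB} & This paper\\
\midrule
Either & neither & $\Omega(T)$ & at least $T/2$\\
Full & types & $O(K\sqrt{T\log T})$ & $\sqrt{8KT}+3$\\
Full & contexts & $O(\sqrt{KT\log T}+K)$ & $2\sqrt{KT}+1$\\
Bandit & types & $O((KA_fT)^{2/3}\log^{1/3}T)$ & $O((KT)^{2/3})$\\
Bandit & contexts & $O(KA_f^{1/3}T^{2/3}\log^{1/3}T)$ & $O(KT^{2/3})$\\
\bottomrule
\end{tabular}
\caption{Expected regret. The upper bounds are against any fixed policy. Corollary~\ref{cor:hindsight} covers a benchmark chosen after seeing adaptively generated types.}
\label{tab}
\end{table}

\xhdr{Related work.}
Online Stackelberg games with $K$ types go back to Balcan et al.~\cite{BBHP}. Describing a strategy by its vector of utilities against the types is an idea from~\cite{BCC,BBC}. Balcan et al.~\cite{BBC} use it to obtain $\tilde O(\sqrt T)$ regret with side information even under bandit feedback, a better dependence on $T$ than in our Section~\ref{sec:bandit}. Their proof retains the extreme points, calls two linear contextual bandit algorithms as black boxes, and has prefactors $K$ and $K^{2.5}$. Without contexts, Personnat et al.~\cite{PLHP} prove an $O(\sqrt{KT})$ bound for greedy play against stochastic types. They also prove an $\Omega(\sqrt{\min\{A,K\}T})$ lower bound for $A$ leader actions, so the rate $\sqrt{KT}$ cannot be improved in general.

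Our algorithm is a contextual form of \emph{sampled fictitious play}~\cite{LT}, a relative of dropout perturbation~\cite{EKW} and of follow-the-perturbed-leader~\cite{Hannan,KV}. Li and Tewari~\cite{LT} analyze it by Littlewood--Offord theory. Their bound is quadratic in the number of the learner's strategies, which here is infinite. The rate $\sqrt{KT}$ against $K$ outcomes is known for tuned geometric noise~\cite{DS,LSS}. Closest to our Lemma~\ref{lem:half} is the work of Dewasurendra~\cite{Dew} on forecasting with Dirichlet weights. We follow its outline: a telescoping potential, Jensen's inequality, and a cost of $1/\sqrt m$ for the $m$-th occurrence of an outcome. That proof integrates by parts on the simplex and takes limits at the boundary. With fair coins, the two steps that replace this are one line each. Averaging a perturbed leader over i.i.d.\ decision sets appears in Neu and Valko~\cite{NV}. Our contribution is the coin-flip proof of the lemma and its use to replace the arguments of~\cite{HWB}.

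\section{Setting and background}\label{sec:setting}

\xhdr{Notation.}
We write $[K]=\{1,\dots,K\}$, $\N=\{0,1,\dots\}$, $w[i]$ for a coordinate of $w$, and $e_i$ for a standard basis vector. For $N\in\N^K$, the random vector $\half(N)$ has independent coordinates $\mathrm{Binomial}(N[i],1/2)$. Complete proofs are in the appendices.

\xhdr{Our setting.}
The model is that of~\cite{HWB}. In round $t\in[T]$ the leader sees a context $z_t\in\cZ$ and commits to a mixed strategy $x_t\in\cX$. A follower of type $f_t\in[K]$, where $K\le T$, plays the best response $b_{f_t}(z_t,x_t)$, with ties broken in a fixed order. The leader earns $u(z_t,x_t,b_{f_t}(z_t,x_t))\in[0,1]$ and then learns $f_t$. The functions $u$ and $b_1,\dots,b_K$ are known. Let $N_t=e_{f_1}+\dots+e_{f_t}$ be the vector of type counts.

\begin{definition}[Utility vector and regret]
The utility vector $v(z,x)\in[0,1]^K$ has coordinates $v(z,x)[i]=u(z,x,b_i(z,x))$. The regret against a policy $\pi:\cZ\to\cX$ is
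\[
R(T,\pi)=\sum_{t=1}^T \bigl(v(z_t,\pi(z_t))-v(z_t,x_t)\bigr)[f_t].
\]
\end{definition}

An adaptive adversary may use the entire history, but not the leader's coin flips for the current round. There are two relaxations of the fully adversarial problem.
\begin{enumerate}
\item \emph{Stochastic types.} An adaptive adversary picks $z_t$. The type $f_t$ is a fresh draw from an unknown distribution $p$, independent of the history, $z_t$ and $x_t$.
\item \emph{Stochastic contexts.} An adaptive adversary picks $f_t$. The context $z_t$ is a fresh draw from an unknown distribution $\cP$, independent of the history and $f_t$.
\end{enumerate}
The benchmark in~\cite{HWB} is the best policy given $p$ in the first case, and the best policy given $\cP$ and the types in the second. We bound the regret against every policy. All maps out of $\cZ$ are taken to be measurable.

\section{On the impossibility of learning when both sequences are adversarial}\label{sec:lower}

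\begin{theorem}\label{thm:lower}
There is a game with $\cZ=[0,1]$, two types and two actions per player with the following property. For every algorithm and every $T$, there is a fixed sequence of contexts and types on which a threshold policy is optimal and the expected regret against it is at least $T/2$.
\end{theorem}

The types are fair coins, and the context records the earlier coins in binary. This is the classical bisection argument for thresholds~\cite{Lit}, which underlies the lemma cited in~\cite{HWB}. Writing it directly in the game removes both that lemma and the reduction to it.

\section{One algorithm for both relaxations}\label{sec:upper}

Put $\delta=1/T$. For each context $z$ and each $w\in\N^K$, fix a strategy $x(z,w)$ such that
\begin{equation}\label{eq:oracle}
\ip{w}{v(z,x(z,w))}\ \ge\ \sup_{x\in\cX}\ip{w}{v(z,x)}-\delta .
\end{equation}
This is a nearly optimal commitment against a population with $w[i]$ followers of type $i$. The slack $\delta$ is needed only because the supremum may not be attained.

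\begin{algorithm}[h]
\SetAlgoNoLine
\For{$t=1,\dots,T$}{
Keep each past follower with probability $1/2$, using fresh coins.\\
Let $W_t\sim\half(N_{t-1})$ count the kept followers by type.\\
Observe $z_t$, commit to $x_t=x(z_t,W_t)$, and observe $f_t$.
}
\caption{Playing against a random half of the past}\label{alg}
\end{algorithm}

\subsection{Stochastic follower types and adversarial contexts}

\begin{theorem}\label{thm:types}
With stochastic types, Algorithm~\ref{alg} has $\E R(T,\pi)\le\sqrt{8KT}+3$ for every policy $\pi$.
\end{theorem}

After rescaling, $W_t$ is an unbiased estimate of $p$. Its $\ell_1$ error bounds the regret of a round at all contexts simultaneously, so the adversary's choice does not matter. The dependence on $K$ cannot be traded for a dependence on $A_f$, as the lower bound of~\cite{PLHP} already indicates. Here is a direct statement.

\begin{proposition}\label{prop:false}
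For every even $T$ there is a game with one context, $K=T$ and $A_f=2$ in which every algorithm has expected regret at least $T/8$ for some type distribution $p$.
\end{proposition}

The proof of the $O(A_f\sqrt{T\log T})$ bound in~\cite[Section 4.1]{HWB} applies Hoeffding's inequality at a pair $(z,x)$ that depends on the sample. This is the step that fails.

\subsection{Stochastic contexts and adversarial follower types}

The following lemma concerns a single context and an arbitrary sequence of types.

\begin{lemma}\label{lem:half}
Let $G\subseteq[0,1]^K$ and $h(w)=\sup_{\gamma\in G}\ip{w}{\gamma}$. Suppose that $g:\N^K\to G$ satisfies $\ip{w}{g(w)}\ge h(w)-\delta$ for all $w$, and put $\bar g(N)=\E\, g(\half(N))$. Then every sequence $f_1,\dots,f_L\in[K]$, with counts $N_0=0,N_1,\dots,N_L$, satisfies
\[
h(N_L)-\sum_{t=1}^L\bar g(N_{t-1})[f_t]\ \le\ 2\sqrt{KL}+\delta L .
\]
\end{lemma}

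When contexts are i.i.d., we may replace all of them by one independent draw without changing the expected regret. The lemma then gives the theorem.

\begin{theorem}\label{thm:contexts}
With stochastic contexts, Algorithm~\ref{alg} has $\E R(T,\pi)\le2\sqrt{KT}+1$ for every policy $\pi$.
\end{theorem}

The proof in~\cite{HWB} treats the benchmark as a fixed policy, which is the case covered by Theorem~\ref{thm:contexts}. Against an adaptive adversary, their definition can also be read as selecting the benchmark after the types are realized. Under a fixed tie-breaking rule, the best policy given $\cP$ and the types depends on the types only through $N_T$. Their rate therefore holds in this reading too, by one standard maximal inequality.

\begin{corollary}\label{cor:hindsight}
Fix a policy $\pi_w$ for each $w\in\{0,\dots,T\}^K$. With stochastic contexts, Algorithm~\ref{alg} has $\E R(T,\pi_{N_T})\le 2\sqrt{KT}+1+\sqrt{KT\ln(T+1)/2}$.
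\end{corollary}

\section{Extension to bandit feedback}\label{sec:bandit}

Now the leader sees only the follower's action. As in~\cite{HWB}, we assume in this section that best responses do not depend on the context. Let $V$ be the set of all utility vectors. The leader can \emph{probe} any $v=v(z',x')\in V$ in any round: playing $x'$ reveals $b_{f_t}(x')$, and hence $v[f_t]$.

Exploration through a spanning set goes back to~\cite{AK} and is also used in~\cite{BBHP,HWB}. We use a volumetric spanner~\cite{HKM}. The next lemma and its proof are due to Bhaskara, Mahabadi and Vakilian~\cite{BMV}.

\begin{lemma}\label{lem:span}
Let $n=3K$. There are $v_1,\dots,v_n\in V$, not necessarily distinct, such that every $v\in V$ can be written as $\sum_j\lambda(v)[j]\,v_j$ with $\|\lambda(v)\|_2\le1$.
\end{lemma}

\begin{theorem}\label{thm:bandit}
Under bandit feedback, the leader can achieve $\E R(T,\pi)=O((KT)^{2/3})$ with stochastic types, and $\E R(T,\pi)=O(KT^{2/3})$ with stochastic contexts, for every policy $\pi$.
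\end{theorem}

For stochastic types, the leader probes first and then plays greedily. For stochastic contexts, the leader probes in random rounds and runs Algorithm~\ref{alg} with the $n$ spanner vectors in the role of types. Both bounds allow an adaptive adversary, whereas~\cite{HWB} assumes a non-adaptive one here.

\section{Conclusion}

The full-feedback upper bounds use nothing about the game except that each strategy yields a vector in $[0,1]^K$. Two questions remain.
\begin{enumerate}
\item \textbf{Benchmarks chosen in hindsight.} Is the logarithm in Corollary~\ref{cor:hindsight} necessary?
\item \textbf{Bandit feedback.} Do the $\tilde O(\sqrt T)$ bounds of~\cite{BBC} have an equally elementary proof?
\end{enumerate}

\appendix

\section{Appendix for Section~\ref{sec:lower}: Both sequences adversarial}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The types and both players' actions are $\pm1$. Type $f$ strictly prefers action $f$. The leader earns $1$ for matching the follower's action and $0$ otherwise. Let $f_1,\dots,f_T$ be independent fair signs, and set
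\[
z_t=\frac12+\sum_{r<t}f_r\,2^{-r-1}\in[0,1],\qquad s=z_{T+1}.
\]
The difference $s-z_t=\sum_{r=t}^Tf_r2^{-r-1}$ has the sign $f_t$ of its first term. So the policy that plays $+1$ exactly when $z<s$ earns $T$. The leader's strategy $x_t$ is independent of $f_t$, so the leader earns $T/2$ in expectation. Some choice of signs therefore gives expected regret at least $T/2$.
\end{proof}

\section{Appendix for Section~\ref{sec:upper}: One algorithm for both relaxations}

\subsection{Stochastic follower types and adversarial contexts}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Fix a round $t=s+1\ge2$ and put $q=2W_t/s$. Since $W_t[i]\sim\mathrm{Binomial}(s,p[i]/2)$, the coordinate $q[i]$ has mean $p[i]$ and variance at most $2p[i]/s$. By Cauchy--Schwarz,
\[
\E\|p-q\|_1\le\sum_i\sqrt{2p[i]/s}\le\sqrt{2K/s}.
\]
Let $d=v(z_t,\pi(z_t))-v(z_t,x_t)\in[-1,1]^K$. By~\eqref{eq:oracle}, $\ip{q}{d}\le2\delta$. As $f_t$ is independent of $d$, the expected regret of the round is
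\[
\E\ip{p}{d}=\E\ip{p-q}{d}+\E\ip{q}{d}\le\sqrt{2K/s}+2\delta .
\]
Sum over $s<T$ and add $1$ for the first round.
\end{proof}

The last display is the usual argument for a greedy rule. It also gives the total variation bound of~\cite[Section 4.1]{HWB} for arbitrary estimators. Let $U$ and $\hat U$ be the true and estimated expected utilities at $z_t$. If $x_t$ maximizes $\hat U$ up to $\delta$ over a set containing $x^*$, then
\[
U(x^*)-U(x_t)\le(U-\hat U)(x^*)+(\hat U-U)(x_t)+\delta .
\]
Each of the first two terms is at most the total variation distance between the true and estimated laws of the follower's action at that strategy.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Let $T=2n$. Both the types and the leader's actions are pairs $(j,\sigma)\in[n]\times\{\pm1\}$. Type $(j,\sigma)$ earns $1$ by \emph{accepting} when the leader's action is $(j,\sigma)$, earns $1$ by \emph{rejecting} when it is $(j,-\sigma)$, and earns $0$ otherwise. Ties go to rejection, so this type accepts exactly when $x[j,\sigma]>x[j,-\sigma]$. The leader earns $1$ if the follower accepts and $0$ otherwise.

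Draw $\theta\in\{\pm1\}^n$ uniformly, and let $p$ be uniform on the types $(j,\theta[j])$. The strategy $x=p$ earns $1$ in every round. In round $t\le n$, the follower's index $j$ is new with probability at least $1-(t-1)/n$. In that case $\theta[j]$ is a fair sign independent of $x_t$, and at most one of the types $(j,\pm1)$ accepts. The expected regret is thus at least $\frac12\sum_{t=1}^n(1-\frac{t-1}n)\ge T/8$, and some $\theta$ attains this bound.
\end{proof}

For the greedy algorithm of~\cite{HWB}, the bound fails even with two actions per player. Take $p$ uniform on $K=T$ types, and let the contexts be subsets $z\subseteq[K]$. Type $i$ plays $1$ if $i\in z$ and $0$ otherwise, and the leader is paid for matching. On $z_t=\{f_1,\dots,f_{t-1}\}$ the greedy rule plays $1$, which loses at least $1/2$ in expectation in each round $2\le t\le T/4$.

\subsection{Stochastic contexts and adversarial follower types}

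\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $\Psi(N)=2\,\E\,h(\half(N))$. Then $\Psi(0)=0$. Also $\Psi(N)\ge h(N)$, because $\Psi(N)\ge2\,\E\ip{\half(N)}{\gamma}=\ip{N}{\gamma}$ for each $\gamma\in G$.

Consider the round in which type $i$ arrives for the $m$-th time, taking the counts from $N$ to $N+e_i$. Give every follower so far a fair sign, and keep those with sign $+1$. Let $\epsilon_1,\dots,\epsilon_m$ be the signs of the type-$i$ followers, with the newcomer last. Let $W\sim\half(N)$ count the kept followers without the newcomer, and let $W'\sim\half(N+e_i)$ count all kept followers. Thus $W'=W+e_i$ if $\epsilon_m=1$, and $W'=W$ otherwise.

Since $h(W+e_i)\le\ip{W+e_i}{g(W+e_i)}+\delta\le h(W)+g(W+e_i)[i]+\delta$,
\begin{equation}\label{eq:gain}
\Psi(N+e_i)-\Psi(N)=\E\bigl[h(W+e_i)-h(W)\bigr]\le\E\,g(W+e_i)[i]+\delta .
\end{equation}
The variable $\phi=2g(W')[i]-1$ lies in $[-1,1]$ and is symmetric in $\epsilon_1,\dots,\epsilon_m$. Hence, by Cauchy--Schwarz,
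\begin{equation}\label{eq:swap}
\E\,g(W+e_i)[i]-\E\,g(W)[i]=\E[\epsilon_m\phi]=\E\Bigl[\frac{\epsilon_1+\dots+\epsilon_m}{m}\,\phi\Bigr]\le\frac1{\sqrt m}.
\end{equation}
By~\eqref{eq:gain} and~\eqref{eq:swap}, $\Psi$ grows in this round by at most $\bar g(N)[i]+\delta+1/\sqrt m$. Sum over the rounds, using $\sum_i\sum_{m=1}^{N_L[i]}m^{-1/2}\le2\sum_i\sqrt{N_L[i]}\le2\sqrt{KL}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contexts}]
Put $g_z(w)=v(z,x(z,w))$, and draw one extra context $z\sim\cP$ independently of the whole game. Given the history and $f_t$, the context $z_t$ has law $\cP$ and $W_t$ is an independent copy of $\half(N_{t-1})$. So replacing $z_t$ by $z$ preserves the expected regret of round $t$, and
\begin{equation}\label{eq:ghost}
\E R(T,\pi)=\E\Bigl[\ip{N_T}{v(z,\pi(z))}-\sum_{t=1}^T\bar g_z(N_{t-1})[f_t]\Bigr].
\end{equation}
Lemma~\ref{lem:half} with $G=\{v(z,x):x\in\cX\}$ bounds the bracket by $2\sqrt{KT}+1$, for every $z$, every sequence of types and every $\pi$.
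\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hindsight}]
Let $\mu_w=\E_{z\sim\cP}\,v(z,\pi_w(z))$ and $M_w=\sum_t\bigl(v(z_t,\pi_w(z_t))-\mu_w\bigr)[f_t]$. The policy $\pi_{N_T}$ earns $\ip{N_T}{\mu_{N_T}}+M_{N_T}$. The bound on the bracket in~\eqref{eq:ghost} holds pointwise, so it applies to $\pi_{N_T}$ and gives
\[
\E R(T,\pi_{N_T})\le2\sqrt{KT}+1+\E\max_wM_w .
\]
Given the history and $f_t$, the $t$-th term of $M_w$ has mean zero and lies in an interval of length one. Hoeffding's lemma gives $\E e^{\eta M_w}\le e^{\eta^2T/8}$ for $\eta>0$. Therefore
\[
\E\max_wM_w\le\frac1\eta\ln\sum_w\E e^{\eta M_w}\le\frac{K\ln(T+1)}{\eta}+\frac{\eta T}{8},
\]
and the best $\eta$ gives $\sqrt{KT\ln(T+1)/2}$.
\end{proof}

\section{Appendix for Section~\ref{sec:bandit}: Extension to bandit feedback}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Work in the span of $V$, which we may assume has dimension $r\in[K]$. Choose $v_1,\dots,v_n\in V$ so that the determinant of $M=\sum_jv_jv_j^\top$ is at least $3/4$ of its supremum, which is finite and positive. Put $\tau(v)=v^\top M^{-1}v$. Since $\sum_j\tau(v_j)=r$, some $j$ has $\tau(v_j)\le1/3$. Replacing this $v_j$ by $v\in V$ multiplies the determinant by
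\[
(1-\tau(v_j))(1+\tau(v))+(v^\top M^{-1}v_j)^2\ \ge\ \tfrac23(1+\tau(v)).
\]
The factor is at most $4/3$, so $\tau(v)\le1$. The coefficients $\lambda(v)[j]=v_j^\top M^{-1}v$ represent $v$ and have squared norm $\tau(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bandit}]
\emph{Stochastic types.} Probe each $v_j$ for $m=\lceil(T^2/n)^{1/3}\rceil$ rounds, or until the game ends. Let $\hat q[j]$ be the average observation and $q[j]=\ip{p}{v_j}$ its mean. Then $\E\|\hat q-q\|_2\le\sqrt{n/(4m)}$. In each later round, maximize $\ip{\hat q}{\lambda(v(z_t,x))}$ over $x$ up to $\delta$. Since $\ip{p}{v}=\ip{q}{\lambda(v)}$ and $\|\lambda(v)\|_2\le1$, such a round has conditional expected regret at most $2\|\hat q-q\|_2+\delta$. The total is at most
\[
nm+T\sqrt{n/m}+1\le2(nT)^{2/3}+n+1=O((KT)^{2/3}).
\]

\emph{Stochastic contexts.} Put $\alpha=nT^{-1/3}$. If $\alpha\ge1$, then $T\le nT^{2/3}$ and there is nothing to prove. Define $y(z,x)=\frac12\bigl(\mathbf 1+\lambda(v(z,x))\bigr)\in[0,1]^n$, and maintain counters $C_t\in\N^n$ starting from $C_0=0$. In round $t$, with probability $\alpha$, probe $v_j$ for a uniformly random $j$ and increment counter $j$ with probability $v_j[f_t]$. Otherwise, play as in Algorithm~\ref{alg} with $y$ and $C_{t-1}$ in place of $v$ and $N_{t-1}$.

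Draw an independent $z\sim\cP$. Let $x'_t$ be the random strategy that the non-probing rule would play at $z$ in round $t$. Averaging only over the coins that define $x'_t$, put
\[
d_t=v(z,\pi(z))-\E\,v(z,x'_t),\qquad D_t=y(z,\pi(z))-\E\,y(z,x'_t).
\]
Then $d_t=2\sum_jD_t[j]\,v_j$. A probe costs at most $1$ relative to the non-probing rule, so, as in~\eqref{eq:ghost},
\[
\E R(T,\pi)\le\alpha T+\E\sum_td_t[f_t].
\]
Given $z$, the history and $f_t$, counter $j$ is incremented with probability $(\alpha/n)\,v_j[f_t]$. Hence
\[
\E\,d_t[f_t]=\frac{2n}{\alpha}\,\E\ip{D_t}{C_t-C_{t-1}}.
\]
Apply Lemma~\ref{lem:half} in dimension $n$, with $G=\{y(z,x):x\in\cX\}$, to the sequence of incremented counters. If that sequence has length $L$, we obtain $\sum_t\ip{D_t}{C_t-C_{t-1}}\le2\sqrt{nL}+\delta L$. Since $\E L\le\alpha T$, Jensen's inequality gives
\[
\E R(T,\pi)\le\alpha T+\frac{2n}{\alpha}\bigl(2\sqrt{n\alpha T}+\alpha\bigr)=5nT^{2/3}+2n=O(KT^{2/3}).\qedhere
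\]
\end{proof}

\end{document}
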